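# Adapted vector fields and the intertwining theorem for Itô maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elworthy and Li showed that a function on the path space of a compact manifold, with a possibly degenerate diffusion measure, is weakly differentiable exactly when its composition with a suitable Itô map is differentiable in Malliavin's sense. They extended this to higher derivatives. We give a short proof of these results. At first order we integrate by parts only against scalar multiples of adapted vector fields, and parallel translation is never differentiated. Higher orders follow from a count of stochastic integrals and the logarithmic Sobolev inequality.

## 1 Introduction

Since the work of Driver [6], Sobolev calculus on the path space $\mathcal C$ of a manifold has been based on differentiation along the Bismut tangent spaces $\mathcal H$. The Itô map $\mathcal I:\Omega\to\mathcal C$ of a stochastic differential equation is a natural candidate for a chart, but its derivative does not take values in $\mathcal H$. Elworthy–Yor [12], Aida–Elworthy [2] and Elworthy–LeJan–Li [8] dealt with this by filtering out the noise which the solution does not see.

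Building on this and on [9], Elworthy–Li [10] proved their intertwining theorem. Suppose the equation induces the connection used to define $\mathcal H$. Then $\mathcal H$-one-forms can be pulled back by $\mathcal I$, and
$$f\in W^{p,1}(\mathcal C)\iff f\circ\mathcal I\in\mathbb D^{p,1}(\Omega),$$
with a chain rule and an analogue for every order. These are Theorems 3.4, 6.1 and 8.14 of [10], in the arXiv numbering, and Theorems 3.1, 4.3 and 5.5 below. The only earlier proof we know is that of [10], which is outlined in [11].

The difficult implication is from left to right. In [10] vector fields on $\Omega$ are pushed forward to $\mathcal C$, and a total family of them is shown to give differentiable fields. This rests on the Sobolev regularity of damped parallel translations on $\mathcal C$ (Proposition 5.9 and Lemmas 6.10–6.12 there). Our observation is that this regularity is unnecessary. The fields which arise are products of one explicit scalar function and an *adapted* field. For adapted fields the divergence is an Itô integral, so it is continuous without any control of derivatives. The implication is then a short computation with characteristic functions.

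Section 2 recalls the background. Section 3 treats the pull back of forms, where one integration by parts in time replaces the approximation argument of [10]. Sections 4 and 5 treat first and higher derivatives. Section 6, which is not needed for the theorem, gives some by-products.

The formula for the pull back, the easy implication, and the factorisation of exponential functionals into relevant and redundant parts are ideas from [10]. The conditional Gronwall estimate goes back to [2]. All of these are proved here, and no result of [10] is assumed.

Two points about [10] need comment.

- Its higher order proof uses essential bounds on all covariant derivatives of a projection (Remark 8.8 there). From the second order on, these derivatives contain stochastic integrals of curvature, and we do not see why they should be bounded. Section 5 uses tail estimates instead.
- Its Theorem 8.14 allows $p=1$, where the definition of $W^{p,1}$ by duality needs interpretation, since divergences are unbounded even on flat space. We include $p=1$, reading the definition through truncations.

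## 2 Basic assumptions

### 2.1 The equation and its connection

Let $M\subset\mathbb R^N$ be a compact smooth manifold, and let $\mathcal C$ be the space of continuous paths $[0,T]\to M$ starting at $x_0$. Let $B$ be the canonical Brownian motion on $\Omega=C_0([0,T];\mathbb R^m)$, with filtration $\mathcal F_t$. The Itô map is $\mathcal I(\omega)=x_\cdot(\omega)$, where
$$dx_t=X(x_t)\circ dB_t+A(x_t)\,dt=X(x_t)\,dB_t+A_0(x_t)\,dt .$$
The second form is an Itô equation in $\mathbb R^N$. The coefficients are smooth, and $X$ has constant rank, with image a subbundle $E\subset TM$.

Give $E$ the metric induced by $X$. Let $Y=X^*$, extended smoothly to linear maps on $\mathbb R^N$, and put $P=YX$ and $K=1-P$. The connection on $E$ is $\nabla_vU=X\,d(YU)(v)$. Every metric connection arises in this way [8]. Writing a prime for differentiation on $M$, we have
$$\nabla_vX=XP'(v),\qquad P'(v)=Y\nabla_vX+(Y\nabla_vX)^*. \tag{2.1}$$

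Let $W_t:T_{x_0}M\to T_{x_t}M$ be the damped parallel translation of [8]. It is parallel translation for the adjoint semi-connection $\nabla'$, corrected by a smooth zero order term coming from the Ricci curvature and the drift. The conditions used in [10] are the following.

- **$(M_0)$** The norms of $W_t^{-1}|_{E}$ and $\nabla_{W_t(\cdot)}X$ are essentially bounded, uniformly in $t$.
- **$(M)$** $\nabla'$ is metric for some Riemannian metric on $TM$.

Condition $(M)$ makes $W^{\pm1}$ bounded, so it implies $(M_0)$.

### 2.2 Filtering

Give $\mathcal C$ the law of $x$. We identify $f$ with $f\circ\mathcal I$, so that functions on $\mathcal C$ are the $\mathcal F^x$-measurable functions on $\Omega$, where $\mathcal F^x_t=\sigma(x_s:s\le t)$ and $\mathcal F^x=\mathcal F^x_T$. Write $\overline{\mathbf E}=\mathbf E\{\,\cdot\mid\mathcal F^x\}$ and $\mathcal G_t=\mathcal F^x\vee\mathcal F_t$. Identify the Cameron–Martin space and its dual with $H=L^2([0,T];\mathbb R^m)$. Set
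$$db_t=P(x_t)\,dB_t=Y(x_t)\big(dx_t-A_0(x_t)\,dt\big),\qquad dc_t=K(x_t)\,dB_t .$$
We use two facts from Elworthy–LeJan–Li [8]; see also [12].

**(F1)** We have $dc_t=O_t\,d\beta_t$, where $\beta$ is a Brownian motion independent of $x$ and $O_t$ is an $\mathcal F^x_t$-adapted isometry. Hence $c$ is a $\mathcal G_t$-martingale with covariation $K(x_t)\,dt$. Also $\overline{\mathbf E}$ sends $\mathcal F_t$-measurable variables to $\mathcal F^x_t$-measurable ones, and $\overline{\mathbf E}\int\langle a,dB\rangle=\int\langle\overline{\mathbf E}a,db\rangle$ for square integrable adapted $a$.

**(F2)** For $h\in H$, the Malliavin derivative $v_t=T\mathcal I_t(h)$ of $x_t$ satisfies
$$d(W_t^{-1}v_t)=W_t^{-1}X(x_t)\big(h_t\,dt+P'(v_t)\,dc_t\big),\qquad v_0=0. \tag{2.2}$$
The suprema over $t$ of $\|W_t^{\pm1}\|$ and $\|T\mathcal I_t\|$ have moments of all orders.

In particular $\bar v_t(h):=\overline{\mathbf E}v_t=W_t\int_0^tW_s^{-1}X(x_s)h_s\,ds$.

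### 2.3 Bismut tangent spaces and Sobolev spaces

Let $P$ act on $H$ by $(Ph)_t=P(x_t)h_t$. The Bismut tangent space is $\mathcal H=\bar v(H)$, normed so that $\bar v:PH\to\mathcal H$ is an isometry. We identify these two spaces.

Throughout, $G$ is a separable Hilbert space. An $\mathcal H$-vector field or $\mathcal H$-one-form with values in $G$ is thus a measurable map $\phi:\mathcal C\to G\otimes H$ with $P\phi=\phi$.

On $\Omega$ we write $D$ for the Malliavin derivative and $\delta$ for its adjoint, and use their standard rules [16]. In particular, by Krée–Krée [14] and Meyer's inequalities,
$$\delta:\mathbb D^{q,1}(\Omega;G\otimes H)\to L^q(\Omega;G)\quad\text{is bounded for }1<q<\infty. \tag{2.3}$$

Let $\mathrm{Cyl}$ be the space of smooth cylindrical functions on $\mathcal C$. For $f\in\mathrm{Cyl}$, the restriction of its differential to $\mathcal H$ is $\partial f=\overline{\mathbf E}Df$. The closure of $\partial$ on $\mathrm{Cyl}\otimes G$ defines $\mathbb D^{p,1}(\mathcal C;G)$. Closability is verified in the next section.

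## 3 Pull backs of $\mathcal H$-forms

For a measurable $\mathcal H$-one-form $\phi$, define
$$\mathcal I^*\phi(h)=\langle\phi,h\rangle+\int_0^T\big\langle\phi_t,\;P'(T\mathcal I_th)\,dc_t\big\rangle . \tag{3.1}$$
Since $\phi$ is $\mathcal G_0$-measurable, the last term is a $G\otimes H$-valued Itô integral for the filtration $\mathcal G_t$.

**Theorem 3.1.** *If $\phi$ is the restriction to $\mathcal H$ of a measurable one-form on the Banach manifold $\mathcal C$, then $\mathcal I^*\phi=\phi\circ T\mathcal I$. For every measurable $\mathcal H$-one-form and every $1\le p<\infty$,*
$$\overline{\mathbf E}\,\mathcal I^*\phi=\phi,\qquad |\phi|^p\le\overline{\mathbf E}|\mathcal I^*\phi|^p\le\kappa_p|\phi|^p. \tag{3.2}$$
*Here $\kappa_p$ is an $\mathcal F^x$-measurable variable with all moments, which does not depend on $\phi$ and is bounded under $(M_0)$.*

*Consequently $\mathcal I^*$ is injective and continuous in probability, and its image meets $L^p$ in a closed subspace. It is bounded from $L^{p+\varepsilon}$ to $L^p$ for $\varepsilon>0$, and for $\varepsilon=0$ under $(M_0)$.*

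**Proof.** For the first assertion take $G=\mathbb R$. By the Riesz theorem, $\phi(V)=\int\langle W_t^{-1}V_t,\nu(dt)\rangle$ for an $\mathcal F^x$-measurable vector measure $\nu$. Put $n_t=\nu([t,T])$, a $\mathcal G_0$-measurable process of bounded variation. Whenever $W^{-1}V$ is a continuous $\mathcal G_t$-semimartingale starting at $0$, integration by parts gives
$$\phi(V)=\int_0^T\langle n_t,d(W_t^{-1}V_t)\rangle .$$
Taking $V=\bar v(h)$ shows that $\phi_t=(W_t^{-1}X(x_t))^*n_t$. Taking $V=T\mathcal I(h)$ and using (2.2) then gives (3.1).

Let $\Theta_t$ be the finite rank operator $h\mapsto P'(T\mathcal I_th)$, with its Hilbert–Schmidt norm. The Burkholder–Davis–Gundy (BDG) inequalities hold conditionally on $\mathcal G_0$, because a martingale can be multiplied by the indicator of a set in $\mathcal G_0$. They give the upper bound in (3.2), with
$$\kappa_p=C_p\Big(1+\overline{\mathbf E}\sup_t\|\Theta_t\|^p\Big).$$
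This has all moments by (F2). The integral in (3.1) has conditional mean zero, which gives the first identity and, by Jensen's inequality, the lower bound.

Now assume $(M_0)$ and put $U_t=W_t^{-1}T\mathcal I_t$. By (2.1) and (2.2), $U$ solves a linear equation driven by $c$, with bounded coefficients and a bounded inhomogeneous term. For $p\ge2$, the finite quantity $y(t)=\overline{\mathbf E}\sup_{s\le t}\|U_s\|^p$ therefore satisfies $y(t)\le C+C\int_0^ty(s)\,ds$, so it is bounded. By (2.1), $\|\Theta_t\|\le C\|U_t\|$. Thus $\kappa_p$ is bounded for $p\geq 2$, and hence for all $p$.

The remaining assertions follow from (3.2), Hölder's inequality, and the bound $\overline{\mathbf E}(|\mathcal I^*\phi|\wedge1)\le(\kappa_1|\phi|)\wedge1$. ∎

For $f\in\mathrm{Cyl}$ we now have $Df=\mathcal I^*\partial f$. As $D$ is closed and $\mathcal I^*$ is injective, $\partial$ is closable in $L^p$ for $p>1$. The chain rule $Df=\mathcal I^*\partial f$ extends to $\mathbb D^{p,1}(\mathcal C)$, which embeds in $\mathbb D^{p',1}(\Omega)$ for $1\le p'<p$. Under $(M_0)$ we may take $p'=p\ge1$.

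Let $\mathcal S=\bigcap_{r<\infty}\mathbb D^{r,1}(\mathcal C)$, with values in any Hilbert space. This class is stable under products and under smooth functions with bounded derivative.

**Lemma 3.2.** *Let $a\in H$ be a step function. Then $\int\langle a,db\rangle$, $\int|K(x_t)a_t|^2dt$ and $Pa$ belong to $\mathcal S$. So does $P^{\otimes j}e$ for $e\in G\otimes H^{\otimes j}$.*

**Proof.** Write $db=Y(x)(dx-A_0(x)\,dt)$. In each expression, freeze the argument of every coefficient at the preceding point of a partition containing the jumps of $a$. The results are smooth and cylindrical. As the mesh tends to zero they converge in every $L^r$, and by BDG they stay bounded in $\mathbb D^{r,1}(\Omega)$. Since $|\partial f|\le\overline{\mathbf E}|Df|$, they are bounded in the reflexive space $\mathbb D^{r,1}(\mathcal C)$, $1<r<\infty$. This space therefore contains their limits. ∎

## 4 Weak differentiability and its intertwining by Itô maps

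Condition $(M_0)$ is assumed in this section.

### 4.1 The divergence and the spaces $W^{p,1}$

Let $1<p<\infty$ and $1/p+1/q=1$. A *test field* is a map $u=Pu\in\mathbb D^{q,1}(\mathcal C;G\otimes H)$. By the chain rule and (2.3), $\delta u\in L^q$. For any $\mathcal F^x$-measurable $F\in\mathbb D^{p,1}(\Omega;G)$,
$$\mathbf E\langle F,\overline{\mathbf E}\delta u\rangle=\mathbf E\langle DF,u\rangle=\mathbf E\langle P\,\overline{\mathbf E}DF,u\rangle. \tag{4.1}$$
Taking $F$ cylindrical shows that $\partial^*u=-\operatorname{div}u=\overline{\mathbf E}\delta u$.

Following [10], a function $f\in L^p$ belongs to $W^{p,1}(\mathcal C;G)$, with weak derivative the $\mathcal H$-one-form $\tilde\partial f=\phi\in L^p$, if
$$\mathbf E\langle f,\partial^*u\rangle=\mathbf E\langle\phi,u\rangle\quad\text{for all test fields }u. \tag{4.2}$$

For $p=1$ and $G=\mathbb R$ we require (4.2) for each pair $(\psi(f),\psi'(f)\phi)$ with $\psi\in C^1_b(\mathbb R)$, and for all bounded test fields in $\mathcal S$. For general $G$ we require this of every coordinate.

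### 4.2 Two lemmas

Scalar products are extended bilinearly to complex vectors. The first lemma is a form of the known equality of weak and strong derivatives on Wiener space; cf. Sugita [17].

**Lemma 4.1.** *Let $F\in L^p(\Omega)$ and $\Phi\in L^p(\Omega;H)$, with $F$ bounded if $p=1$. Suppose that, for all step functions $a,k\in H$,*
$$\mathbf E\big[F\,\delta(e^{i\delta a}k)\big]=\mathbf E\big[e^{i\delta a}\langle\Phi,k\rangle\big]. \tag{4.3}$$
*Then $F\in\mathbb D^{p,1}(\Omega)$ and $DF=\Phi$.*

**Proof.** Take an orthonormal basis $(e_j)$ of step functions. Let $F_n$ and $\Phi_n^j$ be the conditional expectations of $F$ and $\langle\Phi,e_j\rangle$ given $y=(\delta e_1,\dots,\delta e_n)$, and let $\gamma$ be the Gaussian density on $\mathbb R^n$.

For $j\le n$, (4.3) says that $\partial_{y_j}(F_n\gamma)+y_jF_n\gamma$ and $\Phi_n^j\gamma$ have the same Fourier transform. Thus $\partial_{y_j}F_n=\Phi^j_n$ as distributions. By cut-off and mollification, $F_n\in\mathbb D^{p,1}(\Omega)$ with $DF_n=\sum_{j\le n}\Phi_n^je_j$. Now let $n\to\infty$ and use martingale convergence. ∎

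The second lemma is the key step. Its field $u$ need not be differentiable.

**Lemma 4.2.** *Let $(f,\phi)$ be a real valued pair satisfying (4.2) for all bounded test fields in $\mathcal S$. Suppose $f,\phi\in L^p$, with $f$ bounded if $p=1$. If $g\in\mathcal S$ is bounded and $u=Pu$ is a bounded $\mathcal F^x_t$-adapted process, then*
$$\mathbf E\big[g\langle\phi,u\rangle\big]=\mathbf E\Big[f\Big(g\int_0^T\langle u_t,db_t\rangle-\langle\partial g,u\rangle\Big)\Big]. \tag{4.4}$$

**Proof.** First let $u=\alpha\,Pa$, where $a$ is a step function supported in $(s,T]$ and $\alpha\in\mathrm{Cyl}$ is $\mathcal F^x_s$-measurable. By Lemma 3.2, $gu$ is a bounded test field in $\mathcal S$. We have $\delta(gu)=g\int\langle u,db\rangle-\langle Dg,u\rangle$, so (4.4) is just (4.2).

A general $u$ is the limit, in measure on $[0,T]\times\Omega$, of a uniformly bounded sequence of sums of such processes. The left side of (4.4) converges by dominated convergence. The factor multiplying $f$ converges in every $L^r$, $r<\infty$, by BDG and dominated convergence. ∎

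### 4.3 The intertwining

**Theorem 4.3.** *Assume $(M_0)$ and let $1\le p<\infty$. Then $f\in W^{p,1}(\mathcal C;G)$ if and only if $f\circ\mathcal I\in\mathbb D^{p,1}(\Omega;G)$. In that case*
$$D(f\circ\mathcal I)=\mathcal I^*\tilde\partial f,\qquad\tilde\partial f=\overline{\mathbf E}D(f\circ\mathcal I),$$
*and the two norms are equivalent. Moreover, if $f\in W^{r,1}$ for some $1<r<p$ and both $f$ and $\tilde\partial f$ lie in $L^p$, then $f\in W^{p,1}$.*

**Proof.** Let $p>1$. The "if" part is (4.1).

For the converse put $\phi=\tilde\partial f$. By (3.2), $\mathcal I^*\phi\in L^p$, and it suffices to show that $Df=\mathcal I^*\phi$. We may take $G=\mathbb R$. Indeed, once this is known for each coordinate, the finite rank truncations of $f$ converge in $\mathbb D^{p,1}(\Omega;G)$ by dominated convergence.

Fix step functions $a,k$ and factor $e^{i\delta a}=g\,\eta_T$, where
$$g=\exp\Big(i\int_0^T\langle a,db\rangle-\tfrac12\int_0^T|Ka|^2dt\Big),\qquad\eta_t=\exp\Big(i\int_0^t\langle a,dc\rangle+\tfrac12\int_0^t|Ka|^2ds\Big).$$
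The function $g$ is bounded, and lies in $\mathcal S$ by Lemma 3.2. The process $\eta$ is a bounded $\mathcal G_t$-martingale with $\eta_0=1$ and $d\eta=i\eta\langle a,dc\rangle$. Hence (3.1) and the conditional Itô isometry give
$$\overline{\mathbf E}\big[\eta_T\,\mathcal I^*\phi(k)\big]=\langle\phi,u\rangle,\qquad u_t=P(x_t)\Big(k_t+i\,\overline{\mathbf E}\big[\eta_t\Theta_t(k)\big]K(x_t)a_t\Big).$$
The process $u$ does not depend on $\phi$. It is bounded because $\kappa_1$ is. It is adapted by (F1), because $\eta_t\Theta_t(k)$ is $\mathcal F_t$-measurable. Lemma 4.2 therefore gives
$$\mathbf E\big[e^{i\delta a}\,\mathcal I^*\phi(k)\big]=\mathbf E[f\rho],\qquad\rho=g\int_0^T\langle u,db\rangle-\langle\partial g,u\rangle. \tag{4.5}$$

This holds in particular for all $f\in\mathrm{Cyl}$, and for these the left side is $\mathbf E[f\,\delta(e^{i\delta a}k)]$. Since $\rho$ is $\mathcal F^x$-measurable, it follows that $\rho=\overline{\mathbf E}\delta(e^{i\delta a}k)$. For our original $f$, then, (4.5) is exactly (4.3) with $\Phi=\mathcal I^*\phi$. Lemma 4.1 gives $Df=\mathcal I^*\phi$.

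The formula for $\tilde\partial f$ and the equivalence of norms follow from (3.2). The last assertion follows because Lemma 4.2 used only bounded test fields in $\mathcal S$.

Finally let $p=1$. If $f\in W^{1,1}$, the same argument gives $D\psi(f)=\psi'(f)\mathcal I^*\phi$. Let $\psi$ tend to the identity, with $|\psi'|\le1$ and $\psi(0)=0$. Conversely, let $f\in\mathbb D^{1,1}(\Omega)$. Then (4.1) holds for $F=\psi(f)$ and bounded $u\in\mathcal S$, as is seen by approximating $f$ by smooth Wiener functionals. ∎

The proof also shows that weak differentiability can be checked on coordinates, provided the function and the resulting derivative lie in $L^p$. From now on we write $\partial$ for $\tilde\partial$.

## 5 Covariant differentiation and higher derivatives

Fix $1\le p<\infty$. Set $\mathbb D^{p,0}_{\mathcal F}(G)=L^p(\mathcal C;G)$. As in [10], let $\mathbb D^{p,k}_{\mathcal F}(G)$ consist of the $\mathcal F^x$-measurable $F\in\mathbb D^{p,1}(\Omega;G)$ with $\overline{\mathbf E}DF\in\mathbb D^{p,k-1}_{\mathcal F}(G\otimes H)$, with its graph norm. We abbreviate this space to $\mathcal D^k$, whatever the target.

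By Theorem 4.3, $\mathcal D^k$ is the space obtained by iterating $\partial$. It remains to compare $\partial$ with the covariant derivative.

### 5.1 The damped Markovian connection

Put $G_j=G\otimes H^{\otimes j}$ and $Q=1\otimes P^{\otimes j}$. A section of $G\otimes(\mathcal H^*)^{\otimes j}$, or *tensor of rank $j$*, is a map $S:\mathcal C\to G_j$ with $QS=S$.

The damped Markovian connection of Cruzeiro–Fang [4] and [10] applies $\nabla$ pointwise in time. Since $Y\nabla U=P\,d(YU)$, in our notation it is $\nabla^{\mathcal H}=Q\partial$.

For $p>1$, a tensor $S\in L^p$ of rank $j$ has weak covariant derivative $\nabla^{\mathcal H}S$, an $L^p$ tensor of rank $j+1$, if
$$\mathbf E\langle S,\partial^*u\rangle=\mathbf E\langle\nabla^{\mathcal H}S,u\rangle$$
for all tensors $u\in\mathbb D^{q,1}(\mathcal C;G_{j+1})$ of rank $j+1$. For $p=1$ we require $S\in W^{1,1}(\mathcal C;G_j)$ and set $\nabla^{\mathcal H}S=Q\partial S$. Inductively, $S\in W^{p,k}$ if $\nabla^{\mathcal H}S$ exists and lies in $W^{p,k-1}$, where $W^{p,0}=L^p$. These spaces carry their graph norms.

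**Lemma 5.1.** *Assume $(M_0)$. A tensor $S$ has a weak covariant derivative if and only if $S\in\mathcal D^1$. In that case*
$$\nabla^{\mathcal H}S=Q\,\partial S,\qquad\partial S=\nabla^{\mathcal H}S+(\partial Q)S. \tag{5.1}$$

**Proof.** Since $\partial P(x_t)=\overline{\mathbf E}\Theta_t$ is bounded, $\partial Q$ is a bounded multiplication operator. If $S\in\mathcal D^1$, the first formula follows by restricting the test fields. The second is the product rule for $S=QS$.

For the converse only $p>1$ needs proof. Let $e\in G_j$ and let $u$ be an $H$-valued test field. The function $Qe\in\mathcal S$ is bounded with bounded derivative. So $Qe\otimes u$ is a tensor in $\mathbb D^{q,1}$, and
$$\partial^*(Qe\otimes u)=Qe\,\partial^*u-(\partial_uQ)e .$$
Testing with it shows that $\langle S,e\rangle$ has weak derivative $\langle\nabla^{\mathcal H}S+(\partial Q)S,e\rangle$. Now apply Theorem 4.3. ∎

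In view of (5.1), we need only show that $Q$ and $\partial Q$ preserve each $\mathcal D^k$.

### 5.2 Multipliers

We now assume $(M)$. Call $\xi\ge0$ *subgaussian* if $\mathbf Ee^{\varepsilon\xi^2}<\infty$ for some $\varepsilon>0$. Equivalently, $\|\xi\|_r\le C\sqrt r$ for all $r\ge 2$.

Put $\lambda(y)=\log^{1/2}(e+y)$. We use the Gaussian logarithmic Sobolev embedding
$$F\in\mathbb D^{p,1}(\Omega)\ \Longrightarrow\ |F|\,\lambda(|F|)\in L^p,\qquad1\le p<\infty. \tag{5.2}$$
This is due to Gross [13] for $p=2$ and Ledoux [15] for $p=1$. For the dimension free inequality at every $p$ see Cianchi–Pick [3], and also Adams [1].

**Lemma 5.2.** *If $F\in\mathcal D^n$ and $\xi$ is subgaussian, then $\xi^nF\in L^p$.*

**Proof.** It is enough to show that $|F|\lambda(|F|)^n\in L^p$. Indeed, for small $\varepsilon$ the function $\xi^nF$ is in $L^p$ on the set $\{|F|\le e^{\varepsilon\xi^2}\}$, and off this set $\xi\le C\lambda(|F|)$.

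The case $n=0$ is trivial. Assume the lemma for $n$ and let $F\in\mathcal D^{n+1}$. The variable $\zeta=\lambda(|F|)$ is subgaussian, so $\zeta^nF$ and $\zeta^n\partial F$ lie in $L^p$. Since $\zeta$ is $\mathcal F^x$-measurable, (3.2) gives $\zeta^nDF\in L^p$.

The function $y=|F|\zeta^n$ satisfies $|Dy|\le C\zeta^n|DF|$, so $y\in\mathbb D^{p,1}(\Omega)$. Apply (5.2) to $y$, noting that $\lambda(y)\ge\zeta$. ∎

Embed $TM$, with the metric of $(M)$, isometrically in a trivial bundle, and extend $\nabla'$ to a metric connection on that bundle. Then $W_t$ is the restriction to $T_{x_0}M$ of the solution of a matrix equation
$$dZ_t=\big(\Gamma(x_t)\,dB_t+J(x_t)\,dt\big)Z_t,\qquad Z_0=1 .$$
The coefficients are smooth, $\Gamma=\Gamma P$, and the components $\Gamma^l$ are skew. By skewness, $Z$ and $Z^{-1}$ are bounded.

We assign *weights* to adapted processes by the following rules.

- The processes $\alpha(x_t)$, for $\alpha\in C^\infty(M)$, and the entries of $Z_t^{\pm1}$ have weight $0$.
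- Weights add under multiplication. They are preserved by linear combinations and by $\int_0^t\cdot\,ds$.
- The operations $\int_0^t\cdot\,db^l$ raise the weight by one.

Here weight $n$ includes all lower weights. A *kernel of weight $n$* is a random matrix function $\Lambda(t_1,\dots,t_l)$ whose entries are finite sums of terms
$$\chi(t_1,\dots,t_l)\,a^1_{t_1}\cdots a^l_{t_l},$$
with $\chi$ bounded and deterministic, and with the weights of the $a^i$ adding up to $n$. For $j\le l$, a kernel of the appropriate matrix size maps $G_j$ to $G_l$ by pointwise multiplication. Its operator norm is at most $C\sup|\Lambda|$.

**Lemma 5.3.** *If $\Lambda$ is a kernel of weight $n$, then $\sup|\Lambda|\le C\xi^n$ for some subgaussian $\xi$, and $\partial\Lambda$ is a kernel of weight $n+1$ in one more variable. Both $Q$ and $\partial Q$ are kernels of weight $0$.*

**Proof.** The BDG constant in $L^r$ is $O(\sqrt r)$ (Davis [5]). Induction on the rules, with Hölder's inequality, gives $\|\sup|\Lambda|\|_r\le Cr^{n/2}$. This is the first assertion.

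Each weighted process lies in every $\mathbb D^{r,1}(\Omega)$, uniformly in $t$. Write $\partial_s=\overline{\mathbf E}D_s$, which vanishes on $a_t$ for $s>t$. For $s<t$, the formula for $\bar v$ gives
$$\partial_s\alpha(x_t)=\alpha'(x_t)Z_tZ_s^{-1}X(x_s).$$
This has weight $0$, which proves the assertion about $Q$.

Next differentiate the equation for $Z$, filter it by (F1), and use variation of constants. This gives
$$Z_t^{-1}\partial_sZ_t=Z_s^{-1}\Gamma(x_s)Z_s+\int_s^tZ_r^{-1}\Big(\partial_s\Gamma(x_r)\,db_r+\big[\partial_sJ(x_r)-\textstyle\sum_l\Gamma^l(x_r)\partial_s\Gamma^l(x_r)\big]dr\Big)Z_r .$$
Writing $\int_s^t=\int_0^t-\int_0^s$ shows that $\partial Z$ has weight $1$. So does $\partial Z^{-1}=-Z^{-1}(\partial Z)Z^{-1}$.

The induction is completed by the product rule, differentiation under $\int ds$, and the following consequence of (F1):
$$\partial_s\int_0^t\langle a,db\rangle=(Pa)_s+\int_s^t\langle\partial_s(Pa)_r,db_r\rangle .\qquad ∎$$

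**Proposition 5.4.** *A kernel of weight $n$ maps $\mathcal D^{k+n}$ into $\mathcal D^k$.*

**Proof.** We use induction on $k$, for all $n$ and all targets at once. The case $k=0$ follows from Lemmas 5.2 and 5.3.

Let $F\in\mathcal D^{k+n+1}$. For a fixed vector $e$ put $w=\Lambda^*e$. By the same lemmas and (3.2), the products $|w||F|$, $|w||DF|$ and $|Dw||F|$ lie in $L^p$. So the product rule on $\Omega$ applies to each coordinate $\langle\Lambda F,e\rangle=\langle F,w\rangle$. After conditioning it gives, coordinate by coordinate,
$$\partial(\Lambda F)=(\partial\Lambda)F+\Lambda\,\partial F .$$
Both terms on the right lie in $\mathcal D^k$ by the induction hypothesis. Hence $\Lambda F\in\mathcal D^{k+1}$. ∎

### 5.3 The intertwining at all orders

**Theorem 5.5.** *Assume $(M)$, and let $1\le p<\infty$ and $k\ge1$. Then $f\in W^{p,k}(\mathcal C;G)$ if and only if $f\circ\mathcal I\in\mathbb D^{p,k}_{\mathcal F}(G)$. Composition with $\mathcal I$ is an isomorphism between these Banach spaces.*

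**Proof.** We show by induction on $k$ that a tensor $S$ of any rank lies in $W^{p,k}$ exactly when it lies in $\mathcal D^k$. This is trivial for $k=0$. By Lemma 5.3 and Proposition 5.4, $Q$ and $\partial Q$ preserve $\mathcal D^{k-1}$.

If $S\in\mathcal D^k$, then $\nabla^{\mathcal H}S=Q\partial S$ lies in $\mathcal D^{k-1}$, and hence in $W^{p,k-1}$. So $S\in W^{p,k}$.

If $S\in W^{p,k}$, then $S$ and $\nabla^{\mathcal H}S$ lie in $\mathcal D^{k-1}$. By (5.1) so does $\partial S$, and thus $S\in\mathcal D^k$.

The operator $\partial$ is closed by Theorem 4.3, and $\nabla^{\mathcal H}$ is closed by (5.1). Both spaces are therefore complete and continuously embedded in $L^p$. The closed graph theorem shows that their norms are equivalent. ∎

## 6 On the divergence and the uniqueness questions

Let $1<p<\infty$. We indicate how the above bears on the other principal results of [10].

**Corollary 6.1** (cf. [10, Theorem 8.12]). *Under $(M_0)$, the divergence is continuous from the $W^{p,1}$ vector fields to $L^p$.*

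**Proof.** By Lemma 5.1 such fields $u$ embed continuously in $\mathbb D^{p,1}(\Omega;H)$. As in (4.1), $\operatorname{div}u=-\overline{\mathbf E}\delta u$. Apply (2.3). ∎

**Corollary 6.2** (cf. [10, Theorem 6.7]). *Under $(M_0)$, the space $W^{p,1}(\mathcal C;\mathbb R)$ is unchanged if (4.2) is required only for the fields $g_1\partial g_2$ with $g_1,g_2\in\mathrm{Cyl}$.*

**Proof.** Theorem 4.3 used (4.2) only for the fields $g\,Pa$, with $g\in\mathcal S$ and $a$ a step function. By approximation it suffices to obtain it for $g\in\mathrm{Cyl}$.

Linearising the Itô equation in $\mathbb R^N$ and filtering gives, for $\bar v_t=\partial x_t(h)$,
$$\langle Pa,h\rangle=\int_0^T\big\langle a_t,\,Y(x_t)\big(d\bar v_t-X'(\bar v_t)\,db_t-A_0'(\bar v_t)\,dt\big)\big\rangle .$$
Form Riemann sums as in Lemma 3.2 and multiply by $g$. This gives sums of fields $g_1\partial g_2$ which converge to $g\,Pa$ in $L^q$ and are bounded in $\mathbb D^{q,1}(\Omega;H)$. By (2.3) their divergences converge weakly in $L^q$, so (4.2) passes to the limit. ∎

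This is the identification used in [10] to deduce, from a theorem of Eberle [7], that Markov uniqueness is equivalent to $W^{2,1}=\mathbb D^{2,1}(\mathcal C)$. We make no claim about whether that equality holds.

**Remark 6.3** (cf. [10, Corollary 7.5]). The usual approximation of Lipschitz functions shows that a bounded Fréchet differentiable $f$ with bounded derivative lies in $\mathbb D^{p,1}(\mathcal C)$. Such an $f$ is Lipschitz for the uniform norm, so it has a bounded Lipschitz extension to $C([0,T];\mathbb R^N)$. Compose the extension with piecewise linear interpolation and mollify. This gives $f_n\in\mathrm{Cyl}$ converging boundedly to $f$, with $|\partial f_n|\le C\sup_t\|\bar v_t\|$. Reflexivity completes the argument.
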